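# A short proof of Stoffregen's connected sum formula for the Manolescu invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoffregen computed the Manolescu invariants $\alpha,\beta,\gamma$ of a connected sum of negative Seifert homology spheres of projective type. We give a short proof that treats the three invariants at once. The upper bound comes from one map to a representation of $\mathrm{Pin}(2)$. The lower bound is a count of cell dimensions over the $k$-skeleton of a cube, where $k=0,1,2$ correspond to $\alpha,\beta,\gamma$.

## 1. Introduction

Write $\alpha_0=\alpha$, $\alpha_1=\beta$, $\alpha_2=\gamma$ for Manolescu's invariants [M], and $\delta$ for their $S^1$-equivariant counterpart. Let $d$ be the Heegaard Floer correction term and $\bar\mu$ the Neumann–Siebenmann invariant. All coefficients are in $\mathbb F=\mathbb Z/2$.

A Seifert homology sphere $Y$ is *negative* if its orbifold line bundle has negative degree. It is then *of projective type* if
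$$HF^+(Y)\cong \mathcal T^+_{d(Y)}\oplus\mathcal T^+_{-2p+1}(l)\oplus\bigoplus_i \mathcal T^+_{a_i}(l_i)^{\oplus 2}$$
for some constants $p,l,a_i,l_i$. Here $\mathcal T^+_a$ and $\mathcal T^+_a(l)$ are the infinite $U$-tower and the $U$-tower of length $l$, with lowest degree $a$.

We reprove the main theorem of [S2].

**Theorem 1** (Stoffregen [S2, Theorem 1.4]). *Let $Y_1,\dots,Y_n$ be negative Seifert integral homology spheres of projective type, and let $Y=Y_1\#\cdots\#Y_n$. Put $t_i=d(Y_i)/2+\bar\mu(Y_i)$, and order the summands so that $t_1\le\dots\le t_n$. Let*
$$D_k=\sum_{i=1}^{n-k}t_i,\qquad \mu=\sum_{i=1}^n\bar\mu(Y_i),$$
*where an empty sum is zero. Then*
$$\alpha_k(Y)=2\left\lfloor\frac{D_k+1}{2}\right\rfloor-\mu\quad(k=0,1,2),\qquad \delta(Y)=D_0-\mu=\frac12\sum_{i=1}^n d(Y_i).$$

### Earlier work

Stoffregen's earlier paper [S1] reduces Theorem 1 to computing the invariants of an explicit smash product. That computation is the substance of the theorem. It is carried out in [S2, §§3–4], with separate arguments for the three invariants.

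- The lower bound for $\beta$ uses a homotopy that slides linear spheres through the faces of a join.
- The lower bound for $\gamma$ uses a homotopy between two such homotopies, assembled face by face from the simple connectivity of Grassmannians.
- The upper bounds for $\beta$ and $\gamma$ use general connected sum inequalities. These are proved by duality and by constructing towers of chains over the cellular chain algebra of $\mathrm{Pin}(2)$.

In $\mathrm{Pin}(2)$-monopole Floer homology, F. Lin proved an $A_\infty$ connected sum formula and recovered the inequalities [L1]. He later recovered several results of [S2] using Massey products and the Eilenberg–Moore spectral sequence [L3]. Analogues of Theorem 1 in involutive Heegaard Floer homology are due to Dai–Manolescu [DM] and Dai–Stoffregen [DS].

### What is new

The new contribution is the proof of Proposition 2 below, which replaces the whole computation just described. It is a single argument for $k=0,1,2$. It needs no homotopies of linear spheres, equivariant chain calculations, connected sum inequalities, duality or higher products. It uses no result of [S2]. The reduction to a smash product is unchanged, and rests on the same two facts from [S1], stated as (A) and (B) below.

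Several ingredients have precedents. The ideal $J$ is a form of the Fadell–Husseini index [FH]. Our cube is dual to the polyhedron by which Stoffregen pictures his join. Pulling a union of subspaces apart over a cell complex is a standard device for arrangements [ZŽ], and a similar device appears in the lattice spectra of Dai–Sasahira–Stoffregen [DSS]. Maps from Floer spectra to representation spheres are used for other purposes by Hakamada [H].

Section 4, which is not needed for Theorem 1, records short proofs of the general results [S2, Theorems 1.1–1.3] in the same notation.

## 2. Definitions and Floer-theoretic input

Let $G=\mathrm{Pin}(2)=S^1\cup jS^1$. It acts on $\mathbb H$ by left multiplication, and on the line $\tilde{\mathbb R}$ through $G/S^1=\{\pm1\}$. Recall from [M] that
$$R:=H^*(BG)=\mathbb F[q,v]/(q^3),\qquad \deg q=1,\quad \deg v=4.$$
The classes $q$ and $v$ are the mod 2 Euler classes of $\tilde{\mathbb R}$ and $\mathbb H$. Restriction to $H^*(BS^1)=\mathbb F[U]$ sends $q\mapsto0$ and $v\mapsto U^2$. We write $Z^+$ for the one-point compactification of $Z$.

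A *space of type SWF at level $s$* is a pointed finite $G$-CW complex $X$ such that $X^{S^1}\simeq_G(\tilde{\mathbb R}^s)^+$ and $G$ acts freely outside $X^{S^1}$. The Thom isomorphism identifies $\tilde H^*_G(X^{S^1})$ with $R$, shifted in degree by $s$. Define the ideal
$$J(X)=\operatorname{im}\bigl(\tilde H^*_G(X)\to\tilde H^*_G(X^{S^1})\cong R\bigr).$$
The corresponding image in $S^1$-equivariant cohomology is an ideal $(U^{\ell(X)})\subset\mathbb F[U]$.

By localization, these two restriction maps are onto in high degrees, and their kernels are exactly the $v$-torsion and the $U$-torsion. Let $(X,a,b)$ denote the formal desuspension of $X$ by $a$ copies of $\tilde{\mathbb R}$ and $b\in\mathbb Q$ copies of $\mathbb H$, and put $\rho=(s-a)/2-2b$. Manolescu's definitions [M] then read
$$\alpha_k(X,a,b)=2\min\{m\ge0: q^kv^m\in J(X)\}+\rho,\qquad \delta(X,a,b)=\ell(X)+\rho. \tag{1}$$
The Floer spectrum $\mathit{SWF}(Y)$ of a spin rational homology sphere is such a triple, and its invariants are by definition those of $Y$.

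Write elements of $\mathbb H^t$ as $z+wj$ with $z,w\in\mathbb C^t$. Then $S^1$ multiplies $z$ and $w$ by the same scalar, and $j(z+wj)=-\bar w+\bar zj$. So
$$V_t=\mathbb C^t\cup\mathbb C^tj\subset\mathbb H^t$$
is $G$-invariant. Its compactification $V_t^+$ is the unreduced suspension of $S^{2t-1}\sqcup S^{2t-1}$, with $j$ exchanging the two spheres. It is of type SWF at level $0$, with fixed set $\{0,\infty\}$.

Stoffregen [S1] defines an equivalence relation on triples, called *chain local equivalence*. We need only the following properties.

**(A)** [S1] Chain local equivalence preserves $\alpha,\beta,\gamma,\delta$ and is compatible with smash products. The spectrum $\mathit{SWF}(Y\#Y')$ is chain locally equivalent to $\mathit{SWF}(Y)\wedge\mathit{SWF}(Y')$.

**(B)** [S1, §5] If $Y$ is a single negative Seifert integral homology sphere of projective type, then $t=d(Y)/2+\bar\mu(Y)$ is a nonnegative integer, and $\mathit{SWF}(Y)$ is chain locally equivalent to $(V_t^+,0,\bar\mu(Y)/2)$.

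## 3. Proof of Theorem 1

Fix integers $0\le t_1\le\dots\le t_n$, define $D_k$ as in Theorem 1, and put
$$V=V_{t_1}\times\dots\times V_{t_n},\qquad\text{so that}\qquad V^+=V_{t_1}^+\wedge\dots\wedge V_{t_n}^+.$$
Inserting factors $V_0=\{0\}$ at the front changes neither $V$ nor any $D_k$. We may therefore assume $n\ge3$.

For a locally compact $G$-space $Z$, write $h^*(Z)=\tilde H^*_G(Z^+)$. This is contravariant for proper $G$-maps, and it equals $H^*_G(Z)$ when $Z$ is compact. In this notation $J(V^+)$ is the image of restriction to the origin, $h^*(V)\to h^*(\{0\})=R$.

**Proposition 2.** *For $k\in\{0,1,2\}$ and $m\ge0$,*
$$q^kv^m\in J(V^+)\iff 2m\ge D_k.$$

*Proof.* **Suppose $2m\ge D_k$.** The set $V_{t_1}\times\dots\times V_{t_{n-k}}\subset\mathbb H^{D_k}$ is a finite union of subspaces $E$. Each $E$ is the complex span of a basis of the left $\mathbb H$-module $\mathbb H^{D_k}$. An $\mathbb H$-linear map $\mathbb H^{D_k}\to\mathbb H^m\cong\mathbb C^{2m}$ can take arbitrary values on such a basis, and in particular $\mathbb C$-linearly independent values. So the $\mathbb H$-linear maps that fail to be injective on $E$ form a proper real algebraic subset of the space of all such maps. Choose a map $A$ outside these finitely many subsets.

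The function $\sigma(z+wj)=|z|-|w|$ is a norm-preserving $G$-map $V_t\to\tilde{\mathbb R}$. Hence
$$f:V\to\mathbb H^m\oplus\tilde{\mathbb R}^k,\qquad f(x_1,\dots,x_n)=\bigl(A(x_1,\dots,x_{n-k}),\ \sigma(x_{n-k+1}),\dots,\sigma(x_n)\bigr)$$
is a $G$-map with $f(0)=0$ and $|f(x)|\ge c|x|$ for some $c>0$. In particular, $f$ is proper. The pullback under $f$ of the Thom class restricts at the origin to the Euler class of $\mathbb H^m\oplus\tilde{\mathbb R}^k$, which is $q^kv^m$. Thus $q^kv^m\in J(V^+)$.

**Suppose $2m<D_k$.** Let $I=[-1,1]\subset\tilde{\mathbb R}$. Pull the two halves of $V_t$ apart and join their origins by a segment:
$$L_t=\bigl(\{1\}\times\mathbb C^t\bigr)\ \cup\ \bigl(I\times\{0\}\bigr)\ \cup\ \bigl(\{-1\}\times\mathbb C^tj\bigr)\ \subset\ I\times V_t.$$
This subset is closed and $G$-invariant. Let $K$ be the $k$-skeleton of the cube $I^n$, and let $M$ be the part of $L_{t_1}\times\dots\times L_{t_n}\subset I^n\times V$ lying over $K$. The projection $p:M\to V$ is a proper $G$-map, because $M$ is closed in $K\times V$ and $K$ is compact.

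We claim that
$$h^{4m+k}(M)=0. \tag{2}$$
On an open $r$-dimensional face of $K$, exactly $n-r$ coordinates equal $\pm1$. The part of $M$ over that face is the product of the face with a complex vector space. The complex dimension of this space is the sum of the corresponding $n-r$ numbers $t_i$, so it is at least $D_r$.

Since $D_k>0$, we have $t_i\ge1$ for all $i\ge n-k$. Hence $D_r\ge D_k+(k-r)$ for $0\le r\le k$. The part of $M$ over the face is therefore an open cell of real dimension at least
$$r+2D_r\ \ge\ 2D_k+k\ >\ 4m+k.$$
Filter $M^+$ by the compactified preimages of the skeleta of $K$. The successive quotients are wedges of spheres of dimension greater than $4m+k$, so $\tilde H^i(M^+)=0$ for $i\le4m+k$. The Serre spectral sequence of the Borel construction gives the same vanishing in equivariant cohomology. This proves (2).

Now let $S^k$ be the unit sphere of $\tilde{\mathbb R}^{k+1}$. As the $k$-skeleton of a contractible complex, $K$ is $(k-1)$-connected. So there is a $G$-map $S^k\to K$: start with two opposite vertices, and at each step extend over the upper hemisphere and then over the lower one by symmetry. The composite
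$$S^k\longrightarrow K\times\{0\}\subset M\xrightarrow{\ p\ }V$$
is the constant map to the origin.

If a class in $h^{4m+k}(V)$ restricted to $q^kv^m$ at the origin, its pullback to $S^k$ would be the image of $q^kv^m$ under $R\to H_G^*(S^k)$. This pullback factors through $h^{4m+k}(M)$, so it would vanish by (2). But by the Gysin sequence, the kernel of $R\to H^*_G(S^k)$ is generated by the Euler class $q^{k+1}$. Since $k\le2$, this kernel does not contain $q^kv^m$. Thus $q^kv^m\notin J(V^+)$. ∎

*Proof of Theorem 1.* By (A) and (B), the invariants of $Y$ are those of $(V^+,0,\mu/2)$, for which $\rho=-\mu$. By (1) and Proposition 2,
$$\alpha_k(Y)=2\lceil D_k/2\rceil-\mu=2\left\lfloor\frac{D_k+1}{2}\right\rfloor-\mu.$$

For $\delta$, consider the inclusion $\mathbb C^{D_0}\to V$ and the map $V\to\mathbb C^{D_0}$ given on each factor by $z+wj\mapsto z+w$. Both are norm-preserving $S^1$-maps, so both are proper and fix the origin. Restriction to the origin therefore has the same image in $\mathbb F[U]$ for $V^+$ as for $(\mathbb C^{D_0})^+$. By the Thom isomorphism, this image is $(U^{D_0})$. Hence $\delta(Y)=D_0-\mu$. ∎

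## 4. The general inequalities

For completeness we also prove [S2, Theorems 1.1–1.3]. The ideas in this section are known. Part (a) is the product property of the index [FH], and parallels Lin's argument in [L1]. Part (c) uses Lin's observation that the Gysin sequence bounds $\alpha-\gamma$ in terms of $U$-torsion [L2, Lemma 3].

**Theorem 3** (Stoffregen). *Let $Y,Y'$ be spin rational homology spheres, and let $k,l\in\{0,1,2\}$.*

*(a) We have*
$$\begin{aligned}\alpha_{k+l}(Y\#Y')&\le\alpha_k(Y)+\alpha_l(Y')&&\text{if }k+l\le2,\\ \alpha_{k+l-2}(Y\#Y')&\ge\alpha_k(Y)+\alpha_l(Y')&&\text{if }k+l\ge2.\end{aligned}$$

*(b) We have $\gamma(Y)\le\delta(Y)\le\alpha(Y)$.*

*(c) The difference $\alpha_k(\#_nY)-n\delta(Y)$ is a bounded function of $n$.*

*Proof.* We use (A) and Manolescu's duality formulas [M]:
$$\alpha_k(-Y)=-\alpha_{2-k}(Y),\qquad \delta(-Y)=-\delta(Y).$$

(a) External products commute with restriction to fixed sets, and a product of Thom classes is a Thom class. Hence $J(X)J(X')\subset J(X\wedge X')$. Since $\rho$ is additive, (1) gives the first inequality. Applying it to $-Y,-Y'$ with indices $2-k,2-l$ gives the second. The same two steps in $S^1$-equivariant cohomology show that $\delta$ is additive.

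(b) If $v^m\in J(X)$, restricting the group to $S^1$ gives $\ell(X)\le2m$. Thus $\delta\le\alpha$. Reversing orientation gives $\gamma\le\delta$.

(c) Choose $N$ such that $U^{2N}$ annihilates $HF_{\rm red}(Y)$. Up to a grading shift, $CF^-$ of a connected sum is homotopy equivalent to the tensor product over $\mathbb F[U]$ of the complexes of the summands [OS]. The Künneth sequence over this principal ideal domain splits, so $U^{2N}$ annihilates $HF_{\rm red}(\#_nY)$ for every $n$.

Write $\mathit{SWF}(\#_nY)=(X,a,b)$. By [LM] and [KLT], $\tilde H^{S^1}_*(X)\cong HF^+(\#_nY)$ as relatively graded $\mathbb F[U]$-modules. Dualizing, $U^{2N}$ annihilates the $U$-torsion in $\tilde H^*_{S^1}(X)$.

Let $k\in\{1,2\}$, and let $x\in\tilde H^*_G(X)$ be a homogeneous class restricting to $q^kv^m$. Its image in $\tilde H^*_{S^1}(X)$ vanishes on the fixed set, so that image is $U$-torsion. Therefore $v^Nx$ maps to zero in $\tilde H^*_{S^1}(X)$. The Gysin sequence
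$$\tilde H^{*-1}_G(X)\xrightarrow{\ q\ }\tilde H^*_G(X)\longrightarrow\tilde H^*_{S^1}(X)$$
gives $v^Nx=qy$ for a homogeneous class $y$, which must restrict to $q^{k-1}v^{m+N}$.

By (1), the invariants of $\#_nY$ satisfy $\alpha_{k-1}\le\alpha_k+2N$, and so $\alpha-\gamma\le4N$. The invariant $\beta$ lies between $\gamma$ and $\alpha$ because $J(X)$ is an ideal. So does $\delta(\#_nY)=n\delta(Y)$, by (b). Hence
$$|\alpha_k(\#_nY)-n\delta(Y)|\le4N$$
for $k=0,1,2$ and all $n$. ∎
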